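\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\twomat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Sharp exponents in the interpolation between the Arithmetic-Geometric Mean and Cauchy-Schwarz matrix inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen Audenaert's interpolation between the Arithmetic-Geometric Mean and Cauchy-Schwarz
norm inequalities by raising the exponent in the matrix product to its optimal value.
We also find the exact range of exponents in his eigenvalue inequality, and obtain a sharp matrix
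Young inequality that proves Lin's conjectured weighted form of Drury's theorem.
\end{abstract}

\section{Introduction}
Our main result is the following norm inequality, in which $|X|=(X^*X)^{1/2}$.

\begin{theorem}\label{th:1}
Let $q\in[0,1]$ and $p>0$ satisfy $2q(1-q)p\le1$. Then, for all $n\times n$ positive semidefinite matrices $A$, $B$
and every unitarily invariant norm,
\begin{equation}\label{eq:1}
|||\;|A^{p/2}B^{p/2}|^{1/p}\;|||^2\le|||qA+(1-q)B|||\;\;|||(1-q)A+qB|||.
\end{equation}
If $2q(1-q)p>1$, then \eqref{eq:1} fails already for $n=2$, in the operator norm and in every Schatten norm
other than the trace norm.
\end{theorem}

The case $p=1$, with $A=X^*X$ and $B=Y^*Y$, is Audenaert's inequality \cite[Theorem 1]{aud}
\begin{equation}\label{eq:aud}
|||XY^*|||^2\le|||qX^*X+(1-q)Y^*Y|||\;\;|||(1-q)X^*X+qY^*Y|||,
\end{equation}
which joins the Cauchy-Schwarz (CS) inequality at $q=0,1$ to the arithmetic-geometric mean (AGM) inequality at $q=1/2$.
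By Araki's log-majorisation \cite{araki}, the left-hand side of \eqref{eq:1} is non-decreasing in $p$.
The largest exponent allowed in Theorem \ref{th:1} is at least $2$ and tends to infinity at the CS end,
so \eqref{eq:aud} is improved for every $q$.

Inequality \eqref{eq:aud} has been given other proofs \cite{lin16,YL}, and has been extended in a different direction
by inserting a third matrix between $X$ and $Y^*$ \cite{ZJ,AK,BLH}.
For $0<q<1$, the only earlier instance of \eqref{eq:1} with $p>1$ that we know of is $q=1/2$, $p\le2$.
It follows from the inequality
\begin{equation}\label{eq:drury}
\sigma_k^{1/2}(AB)\le\tfrac12\lambda_k(A+B)
\end{equation}
between singular values and eigenvalues, proposed by Bhatia and Kittaneh \cite{BK} and proved by Drury \cite{drury}.
A weighted form of \eqref{eq:drury} was conjectured by Lin \cite[Section 5]{lin17}.

Section \ref{sec:2} contains a sharp eigenvalue inequality with two independent weights. It includes
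Audenaert's eigenvalue inequality \cite[Theorem 2]{aud}, Ando's matrix Young inequality \cite{ando},
Drury's theorem and Lin's conjecture.
In Section \ref{sec:3} we show that the range of exponents grows when one factor may be conjugated by a unitary,
and we determine that range too. Theorem \ref{th:1} is deduced in Section \ref{sec:4}.

\section{An eigenvalue inequality}\label{sec:2}
Real eigenvalues $\lambda_k$ and singular values $\sigma_k$ are numbered from largest to smallest.
Throughout, $A$ and $B$ are $n\times n$ positive semidefinite matrices and $C(q):=qA+(1-q)B$.
We fix an exponent $p>0$ and two weights $q_1,q_2\in[0,1]$ whose mean $t:=(q_1+q_2)/2$ satisfies $0<t<1$.
With $d:=(q_1-q_2)/2$, put
\begin{align*}
\delta&:=q_1(1-q_2)+q_2(1-q_1)=2t(1-t)+2d^2,\\
\eps&:=q_1(1-q_1)+q_2(1-q_2)=2t(1-t)-2d^2.
\end{align*}
Since $|d|\le\min(t,1-t)$, we have $0<\delta\le2\min(t,1-t)\le1$.
Finally, let $\alpha:=2pt$, $\beta:=2p(1-t)$ and
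\[
G:=|A^{pt}B^{p(1-t)}|^{1/p},\qquad\text{so that}\qquad\lambda_k^2(G)=\lambda_k^{1/p}(A^\alpha B^\beta).
\]

\begin{theorem}\label{th:2}
Call the inequality
\begin{equation}\label{eq:2}
\lambda_k^2(G)\le\lambda_k(C(q_1)C(q_2))
\end{equation}
valid if it holds for all $n$, all $A,B\ge0$ and all $k=1,\ldots,n$.
\begin{itemize}
\item[(a)] For $p\ge1$, it is valid if and only if $p\le1/\delta$.
\item[(b)] For $q_1=q_2$ and any $p>0$, it is valid if and only if $p\le1/\delta$.
\item[(c)] For $q_1+q_2=1$ and any $p>0$, it is valid if and only if
\begin{equation}\label{eq:crit}
\frac{a^p-1}{p\,(a^p+1)}\le\frac{(a-1)(\delta+\eps a)}{a+1}\qquad\text{for all real }a>0.
\end{equation}
These $p$ form an interval with right endpoint $1/\delta$. It is all of $(0,1/\delta]$ when $1/20\le q_1\le19/20$.
\end{itemize}
\end{theorem}

For $q_1=q$ and $q_2=1-q$, part (a) reads
\[
\lambda_k^{1/p}(A^pB^p)\le\lambda_k(C(q)C(1-q)),\qquad 1\le p\le\frac1{q^2+(1-q)^2}.
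\]
Here $p=1$ is \cite[Theorem 2]{aud}, while $q=1/2$, $p=2$ is \eqref{eq:drury}.
Part (b) is a Young inequality with the optimal range of exponents:
\[
\sigma_k^{1/p}(A^{pt}B^{p(1-t)})\le\lambda_k(tA+(1-t)B),\qquad 0<p\le\frac1{2t(1-t)}.
\]
The case $p=1$ is Ando's theorem \cite{ando}. The case $p=2$, which is allowed for every $t$, is Lin's conjecture \cite{lin17}.
For weights not covered by (b) or (c) we do not determine the valid exponents below $1$.

\bigskip
\noindent\textit{Proof of Theorem \ref{th:2}.}
We reduce \eqref{eq:2} to two scalar inequalities by counting eigenvalues, then prove these, and finally treat necessity.

\medskip
\noindent\textit{Reduction to scalars.}
By continuity we may assume $A,B>0$. For Hermitian $H$, let $N(H)$ be the number of non-negative eigenvalues of $H$.
This number is monotone in $H$ and invariant under congruence. For $P,Q>0$, the number of eigenvalues of $PQ$
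that are at least $1$ equals
\begin{equation}\label{eq:count}
N(P-Q^{-1})=N(Q-P^{-1}).
\end{equation}
Both sides of \eqref{eq:2} are homogeneous of degree 2 in $(A,B)$, so we may normalise $\lambda_k(G)=1$.
It is therefore enough to show
\begin{equation}\label{eq:goal}
N(C(q_1)-C(q_2)^{-1})\ge N(A^\alpha-B^{-\beta}).
\end{equation}

Consider
\[
T:=\twomat{C(q_1)}{I}{I}{C(q_2)},\qquad R:=\frac1{\sqrt2}\twomat{I}{I}{-I}{I}.
\]
Taking a Schur complement gives $N(T)=n+N(C(q_1)-C(q_2)^{-1})$. On the other hand, with $X:=A-I$ and $Y:=B-I$,
\[
R^*TR=\twomat{tX}{dX}{dX}{I+tX}+\twomat{(1-t)Y}{-dY}{-dY}{I+(1-t)Y}.
\]
Both lower right blocks are positive definite, and the corresponding Schur complements are $f_t(A)$ and $f_{1-t}(B)$, where
\[
f_w(a):=w(a-1)-\frac{d^2(a-1)^2}{1+w(a-1)}.
\]
Hence $R^*TR\ge(f_t(A)+f_{1-t}(B))\oplus0$, and so
\begin{equation}\label{eq:split}
N(C(q_1)-C(q_2)^{-1})\ge N(f_t(A)+f_{1-t}(B)).
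\end{equation}

For $u,v,z>0$ define
\[
h_{u,v}(z):=\frac{z-1}{uz+v}=\frac1u\left(1-\frac{u+v}{uz+v}\right).
\]
Since $h_{v,u}(z)=-h_{u,v}(1/z)$, we have
\[
h_{u,v}(A^\alpha)+h_{v,u}(B^\beta)=\frac{u+v}u\left((uB^{-\beta}+vI)^{-1}-(uA^\alpha+vI)^{-1}\right).
\]
By \eqref{eq:count}, applied to $P=uA^\alpha+vI$ and $Q=(uB^{-\beta}+vI)^{-1}$, this matrix has exactly
$N(A^\alpha-B^{-\beta})$ non-negative eigenvalues. In view of \eqref{eq:split}, inequality \eqref{eq:goal} holds as soon as
there are $u,v>0$ with
\begin{equation}\label{eq:scalar}
f_t(a)\ge h_{u,v}(a^\alpha)\quad\text{and}\quad f_{1-t}(a)\ge h_{v,u}(a^\beta)\qquad\text{for all }a>0.
\end{equation}

\medskip
\noindent\textit{The range $1\le p\le1/\delta$.}
As $\delta\le2\min(t,1-t)$, we can choose $u$ and $v$ such that
\[
u+v=2p,\qquad1\le u\le2t/\delta,\qquad1\le v\le v_0:=2(1-t)/\delta.
\]
Replacing each $q_i$ by $1-q_i$ and exchanging $u$ with $v$ preserves these conditions and exchanges the two inequalities
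in \eqref{eq:scalar}. So we need only prove the first, $f_t(a)\ge h_{u,v}(a^{(u+v)t})$, and we may take $a\ne1$.

Put $\xi:=t\log a$ and $\psi(x):=x/(e^x-1)$. The number $h_{u,v}(e^{(u+v)\xi})$ has the sign of $\xi$, and its reciprocal is
\[
u+\psi((u+v)\xi)/\xi.
\]
The function $\psi$ is decreasing and $\psi(x)+x=\psi(-x)$ is increasing, so $-1\le\psi'\le0$.
Thus $h_{u,v}(e^{(u+v)\xi})$ is non-increasing in $u$ and non-decreasing in $v$, and it suffices to show
$f_t(a)\ge h_{1,v_0}(a^{(1+v_0)t})$. This is equivalent to
\begin{equation}\label{eq:bern}
1+v_0f_t(a)\ge a^{(1+v_0)t}\,(1-f_t(a)).
\end{equation}
Let $x:=a-1$, $c:=q_1q_2=t^2-d^2$ and $\gamma:=v_0c$. Then $v_0=(1-t)/(t-c)$, whence $(1+v_0)t=1+\gamma$.
Also $0\le\gamma\le t$, because $0\le c\le t^2$. From $f_t(a)=x(t+cx)/(1+tx)$ we get
\[
1+v_0f_t(a)=\frac{a(1+\gamma x)}{1+tx},\qquad1-f_t(a)=\frac{1-cx^2}{1+tx}.
\]
So \eqref{eq:bern} says that $1+\gamma x\ge a^\gamma(1-cx^2)$, which follows from Bernoulli's inequality
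$1+\gamma x\ge(1+x)^\gamma$. This proves sufficiency in (a).

\medskip
\noindent\textit{Sufficiency in (b) and (c).}
With $u=v=p$, condition \eqref{eq:scalar} becomes
\begin{equation}\label{eq:tanh}
f_w(a)\ge p^{-1}\tanh(pw\log a)\qquad\text{for }w\in\{t,1-t\}\text{ and }a>0.
\end{equation}
We have just proved this for $p=1$. For $a\le1$ the right-hand side is non-decreasing in $p$, so there
\eqref{eq:tanh} holds for all $p\le1$. For $a>1$ the right-hand side is non-increasing in $p$ and at most $w\log a$.
If $q_1=q_2$, then $f_w(a)=w(a-1)\ge w\log a$, which gives sufficiency in (b).

If $q_1+q_2=1$, then $t=1/2$, $\delta+\eps=1$ and $f_{1/2}(a)=(a-1)(\delta+\eps a)/(a+1)$.
Hence \eqref{eq:tanh} is the same as \eqref{eq:crit}, which is therefore sufficient.
By the monotonicity just noted, if it holds for some $p_0<1$ then it holds for all $p\in[p_0,1]$.
For $a=y^2$ with $y>1$ we have $\frac12\log a\le(a-1)/(2y)$, and this is at most $f_{1/2}(a)$ precisely when
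$2\eps y(y+1)\ge y-1$. If $1/20\le q_1\le19/20$, then $2\eps\ge0.19$, and the last inequality holds because
$0.19y^2-0.81y+1$ has no real zero. In that case every $p\le1$ is valid.

\medskip
\noindent\textit{Necessity.}
Let $P$ and $Q$ be rank-one orthogonal projectors on $\C^2$ with $\tr PQ=1-s$, where $s>0$ is small.
For fixed $a\ge0$, $a\ne1$, take
\begin{equation}\label{eq:ex}
A=aI+(1-a)P,\qquad B=aI+(1-a)Q.
\end{equation}
Then
\begin{align*}
\tr C(q_1)C(q_2)&=1+a^2-\delta(1-a)^2s,&\det C(q)&=a+q(1-q)(1-a)^2s,\\
\tr A^\alpha B^\beta&=1+a^{2p}-(1-a^\alpha)(1-a^\beta)s,&\det A^\alpha B^\beta&=a^{2p}.
\end{align*}
At $s=0$, both $C(q_1)C(q_2)$ and $A^\alpha B^\beta$ have the simple eigenvalue $1$, in position $k=1$ if $a<1$
and $k=2$ if $a>1$. Differentiating the characteristic equations in $s$ gives, for this $k$,
\begin{align*}
\lambda_k(C(q_1)C(q_2))&=1+\frac{(a-1)(\delta+\eps a)}{a+1}\,s+O(s^2),\\
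\lambda_k^2(G)&=1+\frac{(a^\alpha-1)(a^\beta-1)}{p\,(a^{2p}-1)}\,s+O(s^2).
\end{align*}
If \eqref{eq:2} is valid, the second coefficient of $s$ cannot exceed the first.
For $a=0$ this means $p\le1/\delta$. For $t=1/2$, where $\alpha=\beta=p$, it is \eqref{eq:crit}.
\qed

\section{Main technical result}\label{sec:3}
Theorem \ref{th:2} would give \eqref{eq:1} only for $p\le1/\delta$. To reach $p\le1/\eps$ we allow a unitary between the two factors.

\begin{theorem}\label{th:3}
If $\eps p\le1$, then for all $A,B\ge0$ there are unitary matrices $U$ and $U'$ such that, for $k=1,\ldots,n$,
\begin{equation}\label{eq:3}
\lambda_k^2(G)\le\lambda_k(C(q_1)\,UC(q_2)U^*)\qquad\text{and}\qquad\lambda_k^2(G)\le\sigma_k(C(q_1)\,U'C(q_2)).
\end{equation}
If $\eps p>1$, both statements fail for $n=2$ and $k=1$.
\end{theorem}

It is reported in \cite{aud} that Rana found counterexamples to $\sigma_k(AB)\le\sigma_k(C(q)C(1-q))$.
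The case $p=2$ of Theorem \ref{th:3} shows that one unitary repairs this inequality for all $k$ at once:
\[
\sigma_k(AB)\le\sigma_k(C(q)\,U'C(1-q)).
\]

The proof rests on an inequality for determinants of compressions. Let $\Gr_k$ be the Grassmannian of $k$-dimensional
subspaces of $\C^n$. For $W\in\Gr_k$ write $D_W(M):=\det(V^*MV)$, where $V$ is any $n\times k$ isometry with range $W$.
Exchanging $A$ with $B$ and each $q_i$ with $1-q_i$ leaves $\eps$, the two matrices $C(q_i)$ and the eigenvalues of $G$ unchanged.
We may therefore assume $t\le1/2$, that is, $\alpha\le\beta$.

\begin{lemma}\label{lem}
Let $A,B>0$, $\alpha\le\beta$ and $\eps p\le1$. There is a continuous map $(q,W)\mapsto W_q$ from
$[0,1]\times\Gr_k$ to $\Gr_k$, with $W_0=W$, such that for all $W\in\Gr_k$
\begin{equation}\label{eq:lem}
\left(\frac{D_W(A^\alpha)}{D_W(B^{-\beta})}\right)^{1/p}\le D_{W_{q_1}}(C(q_1))\;D_{W_{q_2}}(C(q_2)).
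\end{equation}
\end{lemma}

\noindent\textit{Proof.}
By concavity of $\log\det$, every $E\in\Gr_k$ satisfies
\begin{equation}\label{eq:logdet}
D_E(C(q))\ge D_E(A)^q\,D_E(B)^{1-q}.
\end{equation}

Suppose first that $\alpha\le1$, and take $W_q=W$.
We use $V^*g(M)V\le g(V^*MV)$ for operator concave $g$ \cite[Chapter V]{bhatia}.
With $g(x)=x^\alpha$ this gives $D_W(A^\alpha)\le D_W(A)^\alpha$. With $g=\log$, used twice, it gives
\[
\log D_W(B^{-\beta})\ge-\beta\tr V^*(\log B)V\ge-\beta\log D_W(B).
\]
So the left-hand side of \eqref{eq:lem} is at most $D_W(A)^{2t}D_W(B)^{2(1-t)}$, and \eqref{eq:logdet} finishes this case.

Now let $1<\alpha\le\beta$. We pass to minorants of rank $k$, a device of Ando \cite{ando} that also underlies \cite{drury,aud}.
Put
\[
\tilde A:=A^\alpha V(V^*A^\alpha V)^{-1}V^*A^\alpha,\qquad\tilde B:=V(V^*B^{-\beta}V)^{-1}V^*.
\]
Both $A^{-\alpha/2}\tilde AA^{-\alpha/2}$ and $B^{-\beta/2}\tilde BB^{-\beta/2}$ are orthogonal projectors,
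so $\tilde A\le A^\alpha$ and $\tilde B\le B^\beta$. By the L\"owner-Heinz inequality,
\[
A':=\tilde A^{1/\alpha}\le A,\qquad B':=\tilde B^{1/\beta}\le B.
\]
The ranges of $A'$ and $B'$ are $A^\alpha W$ and $W$. We let $W_q$ run along the geodesic from $W$ to $A^\alpha W$, as follows.

The matrix $Z:=(I-VV^*)A^\alpha V(V^*A^\alpha V)^{-1}V^*$ depends only on $W$, and does so continuously.
It maps $W$ into $W^\perp$, vanishes on $W^\perp$, and satisfies $(I+Z)W=A^\alpha W$. Define
\[
W_q:=(I+Z\phi_q(Z^*Z))W,\qquad\phi_q(x):=\frac{\tan(q\arctan\sqrt x)}{\sqrt x},\qquad\phi_q(0):=q.
\]
This is continuous in $(q,W)$, with $W_0=W$ and $W_1=A^\alpha W$.
By the singular value decomposition, $W$ has an orthonormal basis $e_1,\ldots,e_k$ with $Ze_j=(\tan\theta_j)g_j$ and
$0\le\theta_j<\pi/2$, where the $g_j$ with $\theta_j>0$ are orthonormal vectors in $W^\perp$ and the others are zero.
The vectors $\cos(q\theta_j)e_j+\sin(q\theta_j)g_j$ are the columns of an isometry $V_q$ with range $W_q$, and
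\begin{equation}\label{eq:angles}
V_q^*V_{q'}=\diag\big(\cos((q-q')\theta_j)\big)_{j=1}^k.
\end{equation}

Write $A'=V_1\hat AV_1^*$ and $B'=V_0\hat BV_0^*$, and put $a:=\det\hat A$, $b:=\det\hat B$ and
$\kappa:=\prod_j\cos^2\theta_j\in(0,1]$.
Then $D_W(A^\alpha)=D_W(\tilde A)=a^\alpha\kappa$ and $D_W(B^{-\beta})=b^{-\beta}$.
The left-hand side of \eqref{eq:lem} therefore equals
\[
a^{2t}b^{2(1-t)}\kappa^{1/p}.
\]
For $0\le w\le1$ and $0\le\theta<\pi/2$, convexity of the tangent gives $w\tan(w\theta)\le w^2\tan\theta$.
Integrating in $\theta$ yields $\cos(w\theta)\ge(\cos\theta)^{w^2}$. Hence, by \eqref{eq:angles},
\[
D_{W_q}(A)\ge D_{W_q}(A')\ge a\,\kappa^{(1-q)^2},\qquad D_{W_q}(B)\ge D_{W_q}(B')\ge b\,\kappa^{q^2}.
\]
Since $q(1-q)^2+(1-q)q^2=q(1-q)$, inequality \eqref{eq:logdet} gives $D_{W_q}(C(q))\ge a^qb^{1-q}\kappa^{q(1-q)}$.
So the right-hand side of \eqref{eq:lem} is at least $a^{2t}b^{2(1-t)}\kappa^{\eps}$, and $\kappa^\eps\ge\kappa^{1/p}$.
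\qed

\bigskip
We will combine Lemma \ref{lem} with the solution of Horn's problem, for which we refer to the survey \cite{fulton1}.
For a set $J=\{j_1<\cdots<j_k\}\subseteq\{1,\ldots,n\}$ and a complete flag $F=(F_1\subset\cdots\subset F_n)$, the Schubert variety is
\[
\Omega_J(F):=\{W\in\Gr_k:\ \dim(W\cap F_{j_i})\ge i\text{ for }i=1,\ldots,k\}.
\]
Its class $\omega_J\in H^*(\Gr_k)$ does not depend on $F$. Let $J':=\{n+1-j:j\in J\}$.
We call a triple $(J_1,J_2,K)$ of $k$-element sets, $1\le k\le n$, admissible if $\omega_{J_1'}\,\omega_{J_2'}\,\omega_K\ne0$.
Two known theorems are needed.

\begin{itemize}
\item[(F)] (Fulton \cite{fulton2}.) Let $x,y,z\in\R^n$ have non-increasing entries, and suppose that
$\sum_{j\in K}z_j\le\sum_{j\in J_1}x_j+\sum_{j\in J_2}y_j$ for all admissible triples.
Then there are Hermitian matrices $H_1,H_2,H_3$ with spectra $x,y,z$ such that $H_3\le H_1+H_2$.
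\item[(K)] (Klyachko \cite{klyachko}.) For any Hermitian $H_1,H_2$ there are matrices $X_1,X_2$ with
$\sigma_j(X_i)=\exp\lambda_j(H_i)$ and $\sigma_j(X_1X_2)=\exp\lambda_j(H_1+H_2)$ for all $i$ and $j$.
\end{itemize}

Deriving eigenvalue inequalities from a point common to three Schubert varieties is a classical method \cite{fulton1},
which Zhou \cite{zhou} has recently used to turn concavity statements into Horn and unitary-orbit inequalities.
In our case the three subspaces depend non-linearly on one another, so we locate them with a cup product argument
of Lusternik-Schnirelmann type.

\bigskip
\noindent\textit{Proof of Theorem \ref{th:3}.}
Let $\eps p\le1$. By continuity and compactness of the unitary group we may assume $A,B>0$.
Let $F_j$ be spanned by the first $j$ vectors of an eigenbasis of $B^\beta A^\alpha$, ordered from the largest eigenvalue to the smallest.
On $F_j$, the quotient $\langle x,A^\alpha x\rangle/\langle x,B^{-\beta}x\rangle$ is at least
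$\lambda_j(B^\beta A^\alpha)=\lambda_j^{2p}(G)$. The Courant-Fischer principle for this quotient on $W$ then gives
\begin{equation}\label{eq:HZ1}
\frac{D_W(A^\alpha)}{D_W(B^{-\beta})}\ge\prod_{j\in K}\lambda_j^{2p}(G)\qquad\text{for }W\in\Omega_K(F).
\end{equation}
Likewise, if $F^{(i)}$ is the flag of an eigenbasis of $C(q_i)$ ordered from the smallest eigenvalue to the largest, then
\begin{equation}\label{eq:HZ2}
D_E(C(q_i))\le\prod_{j\in J_i}\lambda_j(C(q_i))\qquad\text{for }E\in\Omega_{J_i'}(F^{(i)}).
\end{equation}

Let $(J_1,J_2,K)$ be admissible, and consider the open subsets of $\Gr_k$
\[
O_i:=\{W:\ W_{q_i}\notin\Omega_{J_i'}(F^{(i)})\}\quad(i=1,2),\qquad O_3:=\Gr_k\setminus\Omega_K(F).
\]
The class of a Schubert variety restricts to zero on the complement of that variety. Thus $\omega_K$ restricts to zero on $O_3$.
By Lemma \ref{lem}, the map $W\mapsto W_{q_i}$ is homotopic to the identity, so it pulls $\omega_{J_i'}$ back to itself.
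Hence $\omega_{J_i'}$ restricts to zero on $O_i$. The three classes therefore lift to the relative groups $H^*(\Gr_k,O_i)$,
and their product lifts to $H^*(\Gr_k,O_1\cup O_2\cup O_3)$. As this product is non-zero, the three sets cannot cover $\Gr_k$.

Choose $W$ outside their union. Then \eqref{eq:HZ1}, \eqref{eq:lem} and \eqref{eq:HZ2} give
\[
\prod_{j\in K}\lambda_j^2(G)\le\prod_{j\in J_1}\lambda_j(C(q_1))\prod_{j\in J_2}\lambda_j(C(q_2)).
\]
Taking logarithms and applying (F), we find Hermitian $H_1,H_2$ with
\[
\lambda_j(H_i)=\log\lambda_j(C(q_i)),\qquad\lambda_j(H_1+H_2)\ge\log\lambda_j^2(G).
\]
Now apply (K) to $rH_1$ and $rH_2$, for $r>0$. The resulting $X_i$ has the same singular values as $C(q_i)^r$, and so equals
$C(q_i)^r$ up to unitary factors on both sides. Thus there is a unitary $U_r$ with
\[
\lambda_j^{2r}(G)\le\sigma_j(C(q_1)^r\,U_r\,C(q_2)^r),\qquad j=1,\ldots,n.
\]
This is \eqref{eq:3}, with $U=U_{1/2}$ and $U'=U_1$.

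For the converse, take the projectors given by \eqref{eq:ex} with $a=0$. Then $G$ has rank one, $\tr C(q)=1$ and
$\det C(q)=q(1-q)s$, so that
\begin{equation}\label{eq:sharp}
\lambda_1^2(G)=(1-s)^{1/p},\qquad\lambda_1(C(q))=1-q(1-q)s+O(s^2),\qquad\lambda_2(C(q))=O(s).
\end{equation}
For $k=1$, both right-hand sides in \eqref{eq:3} are at most $\lambda_1(C(q_1))\lambda_1(C(q_2))=1-\eps s+O(s^2)$.
If $\eps p>1$, this is less than $(1-s)^{1/p}$ for small $s>0$.
\qed

\section{Proof of Theorem \ref{th:1}}\label{sec:4}
Let $\eps p\le1$. Theorem \ref{th:3} and the product inequality for singular values give
\begin{equation}\label{eq:wlog}
\prod_{j=1}^k\lambda_j^2(G)\le\prod_{j=1}^k\lambda_j(C(q_1))\,\lambda_j(C(q_2)),\qquad k=1,\ldots,n.
\end{equation}
This much needs neither topology nor (F) and (K). For $A,B>0$ it follows from Lemma \ref{lem} with $W=F_k$, because
$D_E(M)\le\prod_{j\le k}\lambda_j(M)$ for all $M\ge0$ and $E\in\Gr_k$, and it extends to $A,B\ge0$ by continuity.

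We pass to norms in the same way as \cite[Section 3]{aud}. For every $r>0$, \eqref{eq:wlog} implies the weak majorisation
\[
\lambda^{2r}(G)\prec_w\lambda^r(C(q_1))\cdot\lambda^r(C(q_2)),
\]
where the product is taken entrywise \cite[Section II.3]{bhatia}.
Symmetric gauge functions are monotone under weak majorisation and obey H\"older's inequality \cite[Section IV.1]{bhatia}.
Therefore, for all $\rho,\rho'>1$ with $1/\rho+1/\rho'=1$ and every unitarily invariant norm,
\[
|||\;|A^{pt}B^{p(1-t)}|^{2r/p}\;|||\le|||C(q_1)^{r\rho}|||^{1/\rho}\;\;|||C(q_2)^{r\rho'}|||^{1/\rho'}.
\]
For $q_1=q$ and $q_2=1-q$ we have $t=1/2$ and $\eps=2q(1-q)$. The choice $r=1/2$, $\rho=\rho'=2$ then gives \eqref{eq:1}.

It remains to prove optimality. Take the matrices in \eqref{eq:sharp} and a Schatten norm of index in $(1,\infty]$.
The eigenvalue $\lambda_2(C(q))=O(s)$ changes the norm of $C(q)$ only by $o(s)$.
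Hence the left-hand side of \eqref{eq:1} is $1-s/p+o(s)$, while the right-hand side is $1-2q(1-q)s+o(s)$.
So \eqref{eq:1} fails for small $s>0$ whenever $2q(1-q)p>1$.
\qed

\end{document}
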